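\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{MC}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

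\begin{document}

\title{Painlev\'e curves of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Belyi map comes from an algebraic solution of the
isomonodromy equations with four poles, with Zariski dense monodromy, and that
every Belyi map is dominated by one coming from an isolated solution. The same
holds for any number of poles.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic solution of the sixth Painlev\'e equation becomes single valued on
a compact curve $\Pi$, its Painlev\'e curve, and the independent variable
$$t:\Pi\longrightarrow\IP^1$$
is then a Belyi map. The branches of the solution form a finite braid group
orbit of rank two local systems on the four-punctured sphere.

Hitchin \cite{Hit} obtained infinitely many modular curves in this way. Boalch
\cite{Bhg} found the icosahedral Painlev\'e curves of higher genus, ending with
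one of genus seven, and gave models for them over $\IQ$. Lisovyy and Tykhyy
\cite{LT} then proved that the resulting ``nonlinear Schwarz list'' \cite{Bnl}
is complete: besides four continuous families and the modular family there are
just $45$ solutions. For rank two with more poles see \cite{LLL,BM}.

The same definitions make sense for local systems of any rank $r$ with $n$
poles, where Painlev\'e's equation is replaced by Schlesinger's, and $\Pi$ by a
finite unramified cover of the moduli space $\cM_{0,n}$. Much less is known
here (see the survey \cite{Litt}, and \cite{BLM} for recent work in rank
three). In this article we ask which curves, and which covers of $\cM_{0,n}$,
appear on the Schwarz list once all ranks are allowed.

The closest earlier results concern branched covers. Diaz, Donagi and Harbater
\cite{DDH} showed that every curve over $\overline\IQ$ is a Hurwitz space of
covers of $\IP^1$ with four branch points, and their construction was developed
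by Asada \cite{As} and by Ellenberg and McReynolds \cite{EM}. One takes a Belyi
curve $C$ and covers it, with branching over the moving point $t$ that tells
the sheets of $C$ apart.

However the direct images obtained from such covers are quite unlike the $45$
exceptional solutions. If $C$ has positive genus they may be twisted by flat
line bundles on $C$, and so they move in continuous families. In rank two, Zariski
dense solutions that move with fixed exponents are pullbacks, and the substance
of the classification lies in the \emph{isolated} solutions (cf.
\cite[\S2]{Litt}). One might hope that in higher rank these are still confined
to a special class of curves. We will show that they are not. Call a solution
\emph{strongly isolated} if it cannot be deformed through algebraic solutions,
even when its exponents are allowed to vary (see Definition \ref{def}).

\begin{plainthm}
Let $n\ge4$ and let $Y\to\cM_{0,n}$ be a connected finite unramified cover.

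{\rm 1)} $Y$ is the variety of an algebraic solution whose monodromy group is
Zariski dense in $\SL_r(\IC)$, for some $r\ge 2$.

{\rm 2)} Some finite unramified cover of $Y$ is the variety of a strongly
isolated solution with finite monodromy group. The same cover is also the
variety of an isolated solution with Zariski dense monodromy group.

In both parts the Zariski dense monodromy may be taken to be of geometric
origin and defined over a ring of cyclotomic integers.
\end{plainthm}

Thus, by Belyi's theorem \cite{Bel}, the Painlev\'e curves of arbitrary rank are
exactly the curves defined over $\overline\IQ$, and each of them is covered by
the curve of a strongly isolated solution. We will also see that the absolute
Galois group of $\IQ$ acts faithfully on the strongly isolated solutions
(Corollary \ref{cor:gal}).

Part 1) extends the method of \cite{DDH,EM} and combines it with middle
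convolution, which was used to pass from finite to infinite monodromy in
\cite{Bkl,LLL}. The main point is part 2). Infinitesimal deformations of a
solution with finite monodromy come from cohomology classes with finite braid
orbit on a covering surface, as in \cite{PW,LL}. Any cover of $C$ has such
classes, so we need a representation $V$ whose monodromy group remembers $C$
although $\End(V)$ misses all of them. We use a Heisenberg representation, for
which $\End(V)$ is built from characters, and prove a vanishing theorem for
characters that are ramified almost everywhere.

We do not know if the passage to a cover in part 2) can be avoided. Also, the
ranks we obtain are very large, and we do not classify the solutions in any
fixed rank.

\section{Background}

Fix $n\ge4$ and distinct points $a_1,\dots,a_{n-1},t$ of $\IP^1$. Put
$$B=\IP^1\setminus\{a_1,\dots,a_{n-1}\},\qquad
\pi=\pi_1(B\setminus\{t\})=\langle x_1,\dots,x_n\mid x_1\cdots x_n=1\rangle,$$
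where $x_i$ encircles $a_i$ for $i<n$, the base point is close to $t$, and
$x_n$ is a small circle around $t$. The group $\pi$ is free on any $n-1$ of the
$x_i$. Killing $x_n$ gives the free group $F=\pi_1(B,t)$.

Let $P=\pi_1(\cM_{0,n})$ be the pure mapping class group. It embeds in
$\Out(\pi)$ and preserves the conjugacy class of each $x_i$. Each element of $P$
lifts to an automorphism of $\pi$ fixing $x_n$, and this gives a genuine action
of $P$ on $F$.

The isomonodromy equations are the nonabelian Gauss--Manin connection over
$\cM_{0,n}$, whose monodromy is the action of $P$ on conjugacy classes of
representations of $\pi$. Algebraic solutions correspond to finite orbits (see
\cite{Cou} for precise statements), and we take this as the definition.

\begin{defn}\label{def}
An \emph{algebraic solution} of rank $r$ is a finite $P$-orbit of conjugacy
classes of irreducible representations $\rho:\pi\to\SL_r(\IC)$. Its
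\emph{variety} is the cover of $\cM_{0,n}$ corresponding to the stabiliser
$P_\rho$ of the class of $\rho$. If $n=4$ the smooth compactification of this
cover is its \emph{Painlev\'e curve}. The solution is

$\bullet$ \emph{strongly isolated} if, for each finite index subgroup
$\Ga'\subset P_\rho$, the class of $\rho$ is isolated among all the classes
fixed by $\Ga'$;

$\bullet$ \emph{isolated} if, for each such $\Ga'$, it is isolated among the
classes $\rho'$ fixed by $\Ga'$ with $\rho'(x_i)$ conjugate to $\rho(x_i)$ for
all $i$.
\end{defn}

A representation with finite image always has a finite orbit. Since $P$ fixes
every character of $\pi$, twisting by a character does not change the
stabiliser. In particular, as $\pi$ is free, we may work with $\GL_r$ and
normalise the determinant afterwards.

We will need the following form of the congruence subgroup property in genus
zero \cite{DDH,As}.

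\begin{lem}\label{lem:csp}
Let $\Ga\subset P$ have finite index. There is a finite quotient $G$ of $F$, with
characteristic kernel, such that every element of $P$ acting trivially on $G$
lies in $\Ga$.
\end{lem}

\begin{proof}
Forgetting $t$ gives an exact sequence $1\to F\to P\to P'\to1$, and the
subgroup $F\subset P$ acts on $F$ by inner automorphisms. Asada's theorem
\cite{As} says that the map of profinite groups $\wh{P'}\to\Out(\wh F)$ is
injective. Since $\wh F$ has trivial centre, $\wh P\to\Aut(\wh F)$ is injective
too. Hence the kernels of the maps $\wh P\to\Aut(G)$ have trivial intersection,
and by compactness one of them lies in the open subgroup $\wh\Ga$.
\end{proof}

Any larger characteristic quotient has the same property. We will also use two
classical theorems.

$\bullet$ (Jordan) A finite subgroup of $\GL_{h'}(\IC)$ with $h'\le h$ has an
abelian normal subgroup of index at most a constant $J(h)$.

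$\bullet$ (Chebotarev, see \cite{SL}) If $\zeta\in\IC$ is a root of unity of
prime order $m$, then all the minors of the matrix $(\zeta^{ij})_{0\le i,j<m}$
are nonzero. These are finitely many algebraic integers, so the same is true in
$\IF_\ell$ for all large primes $\ell\equiv1\pmod m$.

\section{A vanishing theorem}

It will be enough to move the single point $t$. Let $U$ be the complement of the
diagonal in $B\times B$, with coordinates $(z,t)$, and put $\cG=\pi_1(U)$.
Projection to the second factor gives an exact sequence
$$1\longrightarrow\pi\longrightarrow\cG\longrightarrow F\longrightarrow1,$$
and $\cG$ acts on $\pi$ by automorphisms whose outer classes lie in $P$. Consider
the set of loops
$$\cL=\{x_1,\dots,x_n\}\cup\{x_i\,wx_nw^{-1}: i<n,\ w\in\pi\}.$$
Every $\cG$-conjugate of an element of $\cL$ is $\pi$-conjugate to an element of
$\cL$.

Fix a finite quotient $Q$ of $F$, of order $e$, and let $N$ be the kernel of
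$\pi\to Q$. Thus $x_n\in N$, and $N$ is free of rank $h=1+(n-2)e$. Let $\ell$ be
a prime, and let $K\subset N$ be a normal subgroup of $\pi$ such that $M=N/K$ is
an elementary abelian $\ell$-group and $\pi/K$ has trivial centre. Put
$$Z=\{g\in\cG: gxg^{-1}\equiv x \bmod K\ \text{ for all }x\in\pi\}.$$
This is the stabiliser of a homomorphism from $\pi$ to a finite group, so it has
finite index in $\cG$. We have $Z\cap\pi=K$, and the actions of $Z$ and $\pi/K$
on $H^1(K,\IC)$ commute. For a character $\chi$ of $M$, write $H^1(K,\IC)_\chi$
for the corresponding eigenspace.

\begin{prop}\label{prop:van}
Suppose that $\ell>J(h)$, and that for each $\gamma\in\cL$ we have
$\chi(q\gamma^eq^{-1})\ne1$ for at least nine tenths of the elements $q\in Q$.
Then no nonzero vector of $H^1(K,\IC)_\chi$ has a finite $Z$-orbit.
\end{prop}

The proof ends with a familiar use of the Hodge index theorem, in the spirit of
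\cite{Ram}: the curves on which a nonzero holomorphic one-form restricts to
zero cannot support a divisor of positive square. The difficulty is that an
arbitrary finite base change could remove the ramification of $\chi$ along
the singular fibres. Jordan's theorem is used to prevent this.

\begin{proof}
Suppose there is such a vector.

\emph{Step 1: a class on a cover of $U$.}
The eigenspace is the first cohomology of $N$ with coefficients in a character,
so has dimension at most $h$. Its vectors with finite orbit form a subspace on
which $Z$ acts through a finite group. By Jordan's theorem a normal subgroup
$Z_1\supset K$ of $Z$, of index at most $J=J(h)$, has a common eigenvector
$\xi\ne0$ in this subspace. The group $\La=NZ_1$ acts on $\xi$ by a character
$\theta$ of finite order, with $\theta|_N=\chi$. Put
$\La_0=Z_1\cap\ker\theta$. This has finite index in $\cG$, and is normalised by
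$Z_1$ and by $\pi$.

The group $\La_0/K$ embeds in $F$, so is free. Hence the restriction map
$H^1(\La_0,\IC)\to H^1(K,\IC)^{\La_0}$ is onto. It is equivariant for the finite
group $\La/\La_0$, so $\xi$ lifts to a nonzero $\theta$-eigenclass
$\xi_0\in H^1(U_0,\IC)$, where $U_0\to U$ is the cover corresponding to $\La_0$.
Let $d$ be the degree of this cover.

\emph{Step 2: marked curves.}
Let $S$ be the blow-up of $\IP^1\times\IP^1$ at the points $(a_i,a_i)$. Then
$S\setminus U$ is a simple normal crossing divisor. Its components are the
exceptional curves $E_i$, the strict transforms $H_i$ of $\{z=a_i\}$ and $L_i$
of $\{t=a_i\}$, for $i<n$, and the strict transform $H_n$ of the diagonal. They
all have square $-1$, except that $H_n^2=3-n$. The horizontal curves
$H_1,\dots,H_n$ are disjoint, and each vertical curve $E_i$ or $L_i$ meets at
least two of them.

Let $p:X\to S$ be the normalisation of $S$ in $U_0$. The group $\La/\La_0$ acts
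on $X$. Over a node of the boundary, $X$ is locally toric. Thus it has only
cyclic quotient singularities, and for each boundary curve $\Delta\subset S$ the
components of $p^{-1}(\Delta)$ are disjoint.

Call such a component \emph{marked} if it is fixed pointwise by some
$\lambda\in\La$ with $\theta(\lambda)\ne1$. Write $p^*\Delta=\Delta^++\Delta^-$,
where $\Delta^+$ is the marked part, and define $f(\Delta)\in[0,1]$ by
$p_*\Delta^+=f(\Delta)\,d\,\Delta$. If $\mu\in\cG$ is a meridian of $\Delta$,
then $f(\Delta)$ is the proportion of the sheets $\La_0g$ for which $\theta$ is
nontrivial on $\La\cap g\langle\mu\rangle g^{-1}$. We claim that
\begin{equation}\label{eq:f}
f(H_i)\ge\tfrac9{10},\qquad f(E_i)+f(L_i)\ge\tfrac9{10}.
\end{equation}

First note that if $\gamma$ is conjugate to an element of $\cL$, then
$\chi(g\gamma^eg^{-1})\ne1$ for at least nine tenths of the sheets $\La_0g$.
Indeed $\pi$ permutes the sheets by left multiplication, and the hypothesis
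gives this proportion in each $\pi$-orbit. As $x_i$ is a meridian of $H_i$,
the first inequality follows.

Near $E_i\cap L_i$ we have coordinates $z-a_i$ and $(t-a_i)/(z-a_i)$, taking
$a_i\ne\infty$. They give commuting meridians $\mu_E,\mu_L$. Along
$y=\mu_E\mu_L^{-1}$ the point $t$ is fixed and $z$ runs around a disc containing
$a_i$ and $t$. So $y=x'x''\in\pi$, with $x'$ conjugate to $x_i$ and $x''$
conjugate to $x_n$. Along $\mu_L$ the point $z$ is fixed and $t$ runs around
$a_i$. So $\mu_L$ acts on $\pi$ as the Dehn twist about the boundary of the
disc: it conjugates $x'$ and $x''$ by $y^{\pm1}$, and fixes the loops outside
the disc.

In $\pi/K$ both $y^e$ and $x''$ lie in the abelian group $M$. Thus $y^e$
commutes there with $x''$ and with $y$, hence with $x'$. It follows that
$\mu_L^e\in Z$. The same argument applies after conjugating everything by any
$g\in\cG$. So, with $k=e\cdot J!$, we have $g\mu_L^kg^{-1}\in Z_1$ and
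$g\mu_E^kg^{-1}\in\La$, and
$$\theta(g\mu_E^kg^{-1})\,/\,\theta(g\mu_L^kg^{-1})=\chi(gy^eg^{-1})^{J!}.$$
The values of $\chi$ are $\ell$th roots of unity and $\ell>J$. Hence the right
hand side differs from $1$ on at least nine tenths of the sheets, and each such
sheet counts towards $f(E_i)$ or $f(L_i)$. This proves \eqref{eq:f}.

\emph{Step 3: a marked divisor of positive square.}
Since $\Delta^+$ and $\Delta^-$ are disjoint, the projection formula gives
$(\Delta^+)^2=f(\Delta)\,d\,\Delta^2$. If $\Delta_1\cdot\Delta_2=1$ then
$$\Delta_1^+\cdot\Delta_2^+\ \ge\ \Delta_1^+\cdot p^*\Delta_2-p^*\Delta_1\cdot\Delta_2^-
\ =\ d\,\big(f(\Delta_1)+f(\Delta_2)-1\big).$$
Put $D=\sum_{i\le n}H_i^++2\sum_{i<n}(E_i^++L_i^+)$. In $D^2$, keep the
intersections of each vertical curve with two horizontal curves and drop the
other cross terms, which are nonnegative. As $\sum H_i^2=4-2n$, \eqref{eq:f}
gives
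\begin{align*}
D^2/d&\ \ge\ 4-2n+\sum_{\Delta\text{ vertical}}
\Big(-4f(\Delta)+8\big(f(\Delta)-\tfrac1{10}\big)\Big)\\
&\ \ge\ 4-2n+(n-1)\big(\tfrac{36}{10}-\tfrac{16}{10}\big)\ =\ 2.
\end{align*}

\emph{Step 4: the contradiction.}
Let $R$ be the divisor of residues of $\xi_0$ on $X$. It has complex
coefficients and is numerically trivial. Suppose a boundary component is marked,
or meets a marked component. Then it is preserved by some $\lambda$ with
$\theta(\lambda)\ne1$, because it is the only component over its image in $S$
passing through a certain fixed point of $\lambda$. So its residue vanishes.
Thus $R$ is disjoint from $D$.

Write the real or the imaginary part of $R$ as $R_1-R_2$, with $R_1,R_2$
effective and without common components. Then $R_j\cdot D=0$ and
$R_j^2=R_1\cdot R_2\ge0$. By the Hodge index theorem $R_j$ is numerically
trivial, hence zero. So $R=0$. The singular points of $X$ have finite local
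fundamental groups, and therefore $\xi_0$ extends to the minimal resolution
$\wt X$.

By the Hodge decomposition there is now a holomorphic one-form $\alpha\ne0$ on
$\wt X$, on which $\La$ acts by $\theta$ or by $\theta^{-1}$. It restricts to
zero on each marked curve, and also on the exceptional curves, which are
rational. The real $(1,1)$-class of $i\alpha\wedge\bar\alpha$ is nonzero, since
it pairs positively with a K\"ahler class. But it has square zero and is
orthogonal to the pullback of $D$. As $D^2>0$, this contradicts the Hodge index
theorem.
\end{proof}

\section{Solutions}

Let $\Ga\subset P$ be the subgroup corresponding to $Y$. We will prove the
theorem by constructing in turn:

1) a solution with finite monodromy and stabiliser $\Ga$,

2) a strongly isolated solution with finite monodromy and stabiliser contained
in $\Ga$,

3) from each of these, a Zariski dense solution with the same stabiliser.

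\medskip\noindent{\bf A prescribed variety.}\nopagebreak

\begin{prop}\label{prop:exact}
There is an irreducible representation $\rho$ of $\pi$ by integer matrices, of
rank at least two and with finite image, such that $P_\rho=\Ga$.
\end{prop}

\begin{proof}
Let $\wt\Ga\subset\wt P$ be the preimages of $\Ga\subset P$ in $\Aut(\pi)$. They
contain $\pi$, as the inner automorphisms. Take $G$ as in Lemma \ref{lem:csp}
and let $\pi_G$ be the kernel of $\pi\to G$, which is normal in $\wt P$. It is
the fundamental group of a surface with one puncture over $t$ for each $g\in G$,
with loop $gx_ng^{-1}$, and with at least three other punctures. So loops around
the punctures over $t$ form part of a free basis of $\pi_G$ having at least two
further elements. For a large $k\ge7$ we may thus choose a surjection
$\psi:\pi_G\to\Alt_k$ sending these $|G|$ loops to elements of distinct orders.

Let $\Sigma\subset\wt P$ be the stabiliser of $\ker\psi$. It has finite index
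and, since the orders are distinct, it fixes each puncture over $t$. Write an
element of $\Sigma$ as an automorphism $\phi$ fixing $x_n$, followed by
conjugation by some $w\in\pi$. It acts on these punctures by
$g\mapsto w\phi(g)$. Hence $\phi$ acts trivially on $G$, and so
$\Sigma\subset\wt\Ga$.

The map $\Sigma\to\Aut(\Alt_k)=\Sym_k$ extends $\psi$. Let $W$ be the resulting
$(k-1)$-dimensional standard representation of $\Sigma$, and let
$$V=\bigotimes_{\gamma\in\wt\Ga/\Sigma}\gamma W$$
be its tensor induction to $\wt\Ga$. Let $\rho$ be the restriction of $V$ to
$\pi$. It has finite image and its class is fixed by $\Ga$. The group $\pi_G$
acts on the factors through surjections onto $\Alt_k$ with distinct kernels
$\gamma(\ker\psi)$. As $\Alt_k$ is simple and nonabelian, $\rho(\pi_G)$ is the
full product of these copies of $\Alt_k$, so $\rho$ is irreducible.

Finally if $\phi\in\wt P$ fixes the class of $\rho$, then it acts on this
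product and permutes its maximal normal subgroups. Thus
$\phi(\ker\psi)=\gamma(\ker\psi)$ for some $\gamma\in\wt\Ga$, and so
$\phi\in\wt\Ga$.
\end{proof}

\noindent{\bf Strongly isolated solutions.}\nopagebreak

A finite quotient $G$ of $F$ defines a compact Galois cover $C\to\IP^1$.

\begin{prop}\label{prop:iso}
Suppose $C$ has genus at least three and is not hyperelliptic. Then there is a
strongly isolated solution $\rho$, with finite image and with entries in a ring
of cyclotomic integers, such that:

{\rm i)} the map $\pi\to G$ factors through the projective image of $\rho$, with
kernel of order prime to $|G|$;

{\rm ii)} if the kernel of $F\to G$ is characteristic, then $P_\rho$ acts
trivially on $G$.
\end{prop}

This gives the first assertion of part 2) of the theorem. Indeed we may enlarge
the group $G$ of Lemma \ref{lem:csp} so that $C$ covers the Fermat quartic, and
then $C$ is not hyperelliptic.

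\begin{proof}
\emph{Step 1: the groups $Q$ and $M$.}
The group $G$ acts faithfully on $H^1(C,\IZ)$ and no element acts as $-1$. So the
$2|G|$ operators $\pm g$ are distinct, and they remain so modulo a large prime
$m>20|G|^2$. We can then choose $\tau\in H^1(C,\IF_m)$ and $s\in H_1(C,\IF_m)$
such that the $2|G|$ values $\pm(g\tau)(s)$ are distinct, since this asks for
fewer than $m$ nonzero bilinear forms not to vanish.

View the $g\tau$ as characters of $\ker(F\to G)$, and let $Q$ be the quotient of
$F$ by the intersection of their kernels. It is an extension
$$1\longrightarrow T\longrightarrow Q\longrightarrow G\longrightarrow1$$
with $T$ an elementary abelian $m$-group, and we regard $s$ as an element of
$T$. Write $\bar x\in Q$ for the image of $x\in\pi$, and define $e,N,h$ as in
the previous section. The characters $g\tau$ kill the loops around punctures, so
\begin{equation}\label{eq:unr}
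\langle\bar x_i\rangle\cap T=1\quad\text{for all }i.
\end{equation}

Now let $\ell\equiv1\pmod m$ be a prime, large in terms of $n$ and $Q$, and
identify $\IZ/m$ with $\mu_m\subset\IF_\ell^*$. Let $M_0$ be the
$\IF_\ell[Q]$-module induced from the character $\tau$ of $T$, and put
$M=M_0\oplus M_0^*$. It has a basis $(e_j)_{j\in I}$, with $|I|=2|G|$, in which
$Q$ acts by monomial matrices whose nonzero entries lie in $\mu_m$. The subgroup $T$ is
diagonal, $s$ has distinct eigenvalues $\zeta_j\ne1$, and $G$ permutes $I$ freely.
In particular $Q$ acts faithfully and fixes no nonzero vector, so $M\rtimes Q$
has trivial centre.

Call $v\in M$ \emph{full} if all its coordinates are nonzero. We claim:
\begin{equation}\label{eq:spread}
\parbox{0.82\textwidth}{if $v$ is full and $\varphi\ne0$ is a linear form on
$M$, then $\varphi(qv)\ne0$ for at least nine tenths of the elements $q\in Q$.}
\end{equation}
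Indeed on a coset $\langle s\rangle q$ we have
$\varphi(s^iqv)=\sum_j\varphi(e_j)(qv)_j\,\zeta_j^i$, and the coefficients are not
all zero because $qv$ is full. By Chebotarev's theorem this vanishes for fewer
than $2|G|<m/10$ values of $i$ modulo $m$.

\emph{Step 2: the homomorphism.}
Lifts of $\pi\to Q$ to homomorphisms
$$\bar\rho:\pi\longrightarrow M\rtimes Q,\qquad x\longmapsto(c(x),\bar x),$$
are given by cocycles $c$. These form a vector space isomorphic to $M^{n-1}$, as
any $n-1$ of the values $c(x_i)$ may be prescribed. We choose $c$ so that:

(a) $\bar\rho(\gamma^e)\in M$ is full, for every $\gamma\in\cL$;

(b) the coordinates of $v=c(x_n)$ satisfy $(v_iv_j)^m\ne(v_{i'}v_{j'})^m$ whenever
$\{i,j\}\ne\{i',j'\}$ as multisets.

To see that this is possible, note that
$\bar\rho(\gamma^e)=(1+\bar\gamma+\dots+\bar\gamma^{e-1})\,c(\gamma)$, that
$\bar\gamma$ is one of the $\bar x_i$, and that
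$$c(x_iwx_nw^{-1})=c(x_i)+\bar x_i\bar w\,c(x_n).$$
So, for each $\gamma\in\cL$, the linear map $c\mapsto\bar\rho(\gamma^e)$ is onto
the space of vectors fixed by $\bar\gamma$. This space contains a full vector,
since by \eqref{eq:unr} the group $\langle\bar\gamma\rangle$ acts freely on $I$.
Moreover at most $n+(n-1)e$ different maps occur. Thus (a) and (b) ask for the
nonvanishing of a nonzero polynomial in $c$, whose degree is bounded
independently of $\ell$. For $\ell$ larger than this degree, a suitable $c$
exists.

By (a) and \eqref{eq:spread}, no nonzero linear form kills $\bar\rho(N)\subset M$.
So $\bar\rho$ is onto. Let $K$ be its kernel. Again by (a) and
\eqref{eq:spread}, Proposition \ref{prop:van} applies to \emph{every} nontrivial
character of $M=N/K$.

\emph{Step 3: the representation.}
Let $V$ be the space of complex functions on $M_0$. The group $M_0$ acts on $V$
by translations, $M_0^*$ acts by multiplication by the corresponding additive
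characters, and $Q$ acts through its action on $M_0$. Together these define a
homomorphism $M\rtimes Q\to\PGL(V)$, extending the Heisenberg representation of
$M$. The operators given by the elements of $M$ form a basis of $\End(V)$, and
under conjugation each character of $M$ occurs in $\End(V)$ exactly once. Hence
$M$ acts irreducibly on $V$ and embeds in $\PGL(V)$. As $M$ is its own
centraliser in $M\rtimes Q$, the latter embeds too.

Lift $\bar\rho$ to $\rho:\pi\to\SL(V)$. This is irreducible, it has finite image
consisting of monomial matrices whose nonzero entries are roots of unity, and it
satisfies i).

\emph{Step 4: $\rho$ is strongly isolated.}
The classes of irreducible representations form a smooth variety, whose tangent
space at $\rho$ is
$$H^1(\pi,\lsl(V))=\big(H^1(K,\IC)\otimes\lsl(V)\big)^{M\rtimes Q}.$$
Let $\Ga'\subset P_\rho$ have finite index. The elements of $Z$ that fix the
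homomorphism $\rho$ and have outer class in $\Ga'$ form a subgroup of finite
index, which acts on the tangent space through the first tensor factor. Now
$\lsl(V)$ is the sum of the nontrivial characters of $M$. So the components of a
tangent vector fixed by $\Ga'$ lie in spaces $H^1(K,\IC)_\chi$ with $\chi\ne1$,
and they have finite $Z$-orbits. They vanish by Proposition \ref{prop:van}. Thus
the fixed locus of $\Ga'$ has zero Zariski tangent space at $\rho$.

\emph{Step 5: the stabiliser.}
Suppose we are in case ii), and lift an element of $P_\rho$ to an automorphism
$\phi$ of $\pi$ fixing $x_n$. It preserves $K$, so induces an automorphism of
$M\rtimes Q$ fixing $v=\bar\rho(x_n)$. This preserves the normal Sylow subgroup
$M$ and the kernel $M\rtimes T$ of the map to $G$. Hence it acts on $M$ by a
linear map that permutes the eigenlines of $T$, say $e_j\mapsto b_je_{\sigma j}$.
This map normalises $Q$, whose nonzero matrix entries lie in $\mu_m$, so $b_j^m$
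is constant on each $G$-orbit in $I$.

Since $v$ is fixed, $v_{\sigma j}=b_jv_j$. So for $j\ne j'$ in the same orbit,
$$(v_{\sigma j}v_{j'})^m=(v_{\sigma j'}v_j)^m,$$
and (b) forces $\sigma j=j$. Therefore $g$ and $\phi(g)$ permute $I$ in the same
way for each $g\in G$, and so $\phi(g)=g$.
\end{proof}

\noindent{\bf Finite monodromy $\Rightarrow$ Zariski dense monodromy.}\nopagebreak

We will use Katz's middle convolution \cite{Katz}, in the form given by
Dettweiler and Reiter. Put $k=n-1\ge3$, and identify a representation of $\pi$ on
$V$ with the tuple $A=(A_1,\dots,A_k)$ of images of $x_1,\dots,x_k$. For
$\lambda\ne0,1$, let $B_i\in\GL(V^k)$ be the block matrix which agrees with the
identity except in its $i$th row, which is
$$\big(\lambda(A_1-1),\dots,\lambda(A_{i-1}-1),\ \lambda A_i,\
A_{i+1}-1,\dots,A_k-1\big).$$
Then $\MC_\lambda(A)$ is the tuple induced by the $B_i$ on the quotient of $V^k$
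by the direct sum of the two subspaces
\begin{equation}\label{eq:KL}
\textstyle\bigoplus_i\ker(A_i-1),\qquad
\bigcap_i\ker(B_i-1)\cong\ker(\lambda A_1\cdots A_k-1).
\end{equation}
We need the following facts, from \cite{DR} and
\cite[Theorems 1.1 and 2.4]{DR2}, for $A$ irreducible of rank at least two. The
tuple $\MC_\lambda(A)$ is irreducible, and its local conjugacy classes depend only
on $\lambda$ and on those of $A$. We have
$\MC_{1/\lambda}\MC_\lambda(A)\cong A$, and $\MC_\lambda$ commutes with the braid
group action on conjugacy classes. Finally $\MC_\lambda(A)$ is the fibrewise
parabolic cohomology of $A$ twisted by a Kummer sheaf with monodromy $\lambda$.
So if $A$ has finite image and $\lambda$ is a root of unity, it is a summand of
the cohomology of a family of curves, and is of geometric origin.

The next result, applied to Propositions \ref{prop:exact} and \ref{prop:iso},
completes the proof of the theorem.

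\begin{prop}\label{prop:mc}
Let $\rho$ be an algebraic solution of rank $r\ge2$, with finite image and with
entries in a ring of cyclotomic integers. Then there is an algebraic solution
$\rho'$ with $P_{\rho'}=P_\rho$ and with Zariski dense image in $\SL_{kr}(\IC)$,
which is of geometric origin and has entries in a ring of cyclotomic integers. If
$\rho$ is isolated, so is $\rho'$.
\end{prop}

\begin{proof}
Put $A_i=s_i\,\rho(x_i)$ for scalars $s_i$, and suppose first that
$s_1,\dots,s_k,\lambda$ are algebraically independent. The spaces \eqref{eq:KL}
are then zero. Let $p_i$ be the projection of $V^k$ onto its $i$th summand along
$\ker(B_i-1)$. If $o$ is the order of $\rho(\pi)$, then
\begin{equation}\label{eq:pow}
B_i^o=1+\big((\lambda s_i)^o-1\big)p_i.
\end{equation}
So each $p_i$ lies in the Lie algebra of the Zariski closure of
$\langle B_1,\dots,B_k\rangle$.

The $p_i$ act irreducibly. To see this, change coordinates on the $j$th summand
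by $A_j-1$, for each $j$. Then for $j\ne i$ the map $p_i$, from the $j$th summand
to the $i$th, is a nonzero multiple of the invertible operator
$C_i=(A_i-1)(\lambda A_i-1)^{-1}$. Let $W$ be an invariant subspace and view
$W_i=p_iW$ as a subspace of $V$. Then $C_iW_j\subset W_i$ for $j\ne i$, and
equality holds by counting dimensions. As $k\ge3$, all the $W_j$ are equal. This
common subspace is preserved by each $C_i$, hence by each $A_i$, so it is $V$ or
$0$. In the first case $W=V^k$, and in the second
$W\subset\bigcap\ker(B_i-1)=0$.

The trace-free parts of the $p_i$ therefore generate a semisimple Lie algebra
$\mathfrak s$, acting irreducibly. Each of them has only two eigenvalues, so lies
in a single simple factor. No two of them commute, so $\mathfrak s$ is simple.

The irreducible representations of simple Lie algebras in which some semisimple
element has exactly two eigenvalues are known (see \cite[Table 4.2]{Pink}). The
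two multiplicities are equal unless the representation is $\bigwedge^j\IC^u$ of
$\lsl_u$. In that case, if $1<j<u-1$, the element acts on $\IC^u$ as a scalar
plus an operator of rank one, and the multiplicities are in the ratio
$j:(u-j)$. Our multiplicities are $r$ and $(k-1)r$, so we have an exterior power.
If $1<j<u-1$, it follows that $u\ge2k$. But then the images of the $k$ rank one
operators would span a proper invariant subspace of $\IC^u$. Hence $j$ is $1$ or
$u-1$, and $\mathfrak s=\lsl(V^k)$.

Consequently there is a nonempty Zariski open set of parameters
$(s_1,\dots,s_k,\lambda)$ for which $\lambda\ne1$, the spaces \eqref{eq:KL} are
zero, and the $B_i$ act irreducibly on $\lsl(V^k)$ by conjugation. At any point
of this set the group they generate in $\PGL(V^k)$ is finite or Zariski dense.
Suppose it is finite. Every abelian normal subgroup of its preimage in
$\SL(V^k)$ is scalar, since otherwise its span would meet $\lsl(V^k)$ in a proper
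nonzero invariant subspace. So the group has order at most $J(kr)$. By
\eqref{eq:pow} this is impossible if $\lambda s_1$ has large order.

Torsion points of a torus are Zariski dense, so we can choose roots of unity
$s_i,\lambda$ in our open set, with $\lambda s_1$ of large order. Let $\rho'$ be
$\MC_\lambda(A)$, twisted by a character of finite order so as to have
determinant one. It is Zariski dense, has cyclotomic integer entries, and is of
geometric origin. Since $\MC_\lambda$ is invertible and commutes with braids,
$P_{\rho'}=P_\rho$.

Finally suppose $\rho'$ is a limit of pairwise non-conjugate representations with
the same local conjugacy classes, whose classes are all fixed by one finite index
subgroup $\Ga'$. Undo the twist and apply $\MC_{1/\lambda}$. The subspaces
\eqref{eq:KL} have constant dimension along the sequence and at its limit, so
this operation is continuous there. After dividing by the $s_i$ we obtain a
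sequence of the same kind converging to $\rho$. Thus $\rho$ is not isolated.
\end{proof}

\noindent{\bf Fields of definition.}\nopagebreak

Now take $n=4$, with poles $0,1,\infty,t$. A solution with finite monodromy is a
connection on the $z$-line defined over an algebraic closure of $\IQ(t)$, given up
to a change of branch. So $\mathrm{Gal}(\overline\IQ/\IQ)$ acts on the set of such
solutions.

\begin{cor}\label{cor:gal}
Every nontrivial element of $\mathrm{Gal}(\overline\IQ/\IQ)$ moves some strongly
isolated solution with four poles. In particular these solutions are not all
defined over any proper subfield of $\overline\IQ$.
\end{cor}

\begin{proof}
The Galois group acts faithfully on the set of Galois Belyi covers \cite{GJ}. So
given $\sigma\ne1$ there is such a cover $C_0\to\IP^1$, with group $G_0$, which is
not isomorphic to its conjugate $C_0^\sigma\to\IP^1$. Let $C$ be its normalised
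fibre product with the Fermat curve of prime degree $p>\max(3,|G_0|)$. Then $C$ is
not hyperelliptic and has group $G=G_0\times(\IZ/p)^2$. Take the solution given by
Proposition \ref{prop:iso}.

The projective monodromy of any branch of this solution defines a Galois cover of
the $z$-line. By i), its quotient by the largest normal subgroup of order prime
to $|G_0|$ is $C_0$. The same procedure applied to the conjugate solution yields
$C_0^\sigma$, so the two solutions are different.
\end{proof}

\end{document}
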